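# Constant Mean Curvature Surfaces in Minkowski Space Beyond the Big Cell: Classification over Compact Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop group construction of spacelike constant mean curvature (CMC) surfaces in $\mathbb R^{2,1}$ uses an Iwasawa splitting which is not global. When the holomorphic data cross the second small cell, the surface goes to infinity and returns as a new sheet. We classify all such multi-sheeted surfaces which are equivariant over a compact Riemann surface. In genus at least two there is exactly one for each Hopf differential and each isotopy class of multicurve, the curves being the locus where the sheets meet. The theorem of Hitchin and Wolf is the case of the empty multicurve. Each multicurve gives a parametrization of Teichmüller space by harmonic maps which pass through the circle at infinity. As an application, we determine infinitely many whole components of the space of symmetric real sections of the Deligne–Hitchin twistor space.

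## Introduction

### 0.1. Motivation

The method of Dorfmeister, Pedit and Wu [5] produces CMC surfaces from holomorphic maps into a loop group by Iwasawa splitting. In Euclidean space the relevant group is $SU_2$, and the splitting always exists. Brander, Rossman and Schmitt [3] developed the method in Minkowski space, where the group is $SU_{1,1}$. There the splitting exists only on an open dense *big cell*, whose complement is a union of *small cells* $\mathcal P_1,\mathcal P_2,\dots$. The first two have the lowest codimension. At $\mathcal P_1$ the surface has a finite singularity (see also [2]), and at $\mathcal P_2$ it goes to infinity.

The holomorphic data are regular at $\mathcal P_2$, and the construction resumes on the other side. For example, one potential produces both sheets of the hyperboloid. The method therefore produces collections of surfaces joined at infinity. This leads to a global form of the question, raised in [3], of what non-compactness does to loop group methods: *which of these surfaces exist over a compact Riemann surface?*

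If the data stay in the big cell, the answer is due to Hitchin [15] and Wolf [22]: in genus at least two there is one surface for each holomorphic quadratic differential. Beyond the big cell, the problem is closely tied to a question of Simpson [20]. He asked whether every real section of the Deligne–Hitchin twistor space comes from a smooth solution of the self-duality equations.

Counterexamples were given by Biswas, Heller and Röser [1] and by L. and S. Heller [12]. Those in [12] are singular along curves where the loop group splitting fails. S. Heller [13] then obtained real sections from projective structures with real holonomy. He constructed hyperkähler metrics near them, and suggested that the components of the space of real sections should be indexed by multicurves. Heller, Schiemanowski and Weiss [14] obtained further examples by gluing, and named the associated harmonic maps *transgressive*.

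These works construct examples. As far as we know, a classification has been available only for zero Hopf differential, where it follows from the work of Goldman [11], Tanigawa [21] and Scannell and Wolf [18] on grafting. The difficulty is that the singular curves are among the unknowns. The usual uniqueness proof compares two conformal factors by the maximum principle, and it fails when they blow up along different curves.

### 0.2. Results

We normalize the mean curvature to be $1$, and write the metric as $4v^{-2}|dz|^2$ and the Hopf differential as $2q\,dz^2$. The Gauss equation is then

$$v_zv_{\bar z}-v\,v_{z\bar z}=1-|q|^2v^4. \tag{1}$$

We call a surface *multi-sheeted* if its holomorphic data stay in the union of the big cell and $\mathcal P_2$. In Section 1 we show that these surfaces correspond exactly to the smooth solutions of (1), where $v$ is allowed to change sign and is defined up to sign.

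Let $\Sigma$ be a compact Riemann surface of genus $p\ge2$, with canonical bundle $K$. A *multicurve* is an isotopy class of finite disjoint unions of homotopically non-trivial simple closed curves. It may have parallel components, and it may be empty. Our main result is the following.

**Theorem A.** *For every $q\in H^0(K^2)$ and every multicurve $\gamma$, equation (1) has exactly one solution on $\Sigma$ whose zero set belongs to $\gamma$. This solution depends smoothly on $q$, and there are no other solutions. Thus the congruence classes of multi-sheeted CMC surfaces over $\Sigma$ are in bijection with the pairs $(q,\gamma)$.*

In Section 2 we show that the Gauss map of a solution is the developing map of a real projective structure. Section 3 contains the key step, which is that every solution is infinitesimally rigid. A variation of $\log|v|$ has poles where the curves move. We show that it is nevertheless the support function of a *smooth* equivariant map into $\mathbb R^{2,1}$, and that the Lorentzian square of this map satisfies a maximum principle on all of $\Sigma$. The same section settles genus zero and one. Theorem A is proved in Section 4.

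In Section 5 we prescribe the projective structure in place of the Hopf differential.

**Theorem B.** *For each $\gamma$, the Gauss map defines a diffeomorphism from $H^0(K^2)$ onto the space of marked real projective structures with real curve $\gamma$. In particular, the Beltrami differential $\bar qv^2$ defines a homeomorphism from $H^0(K^2)$ onto Teichmüller space.*

In Section 6 we return to Simpson's question. A section of the twistor space is called *symmetric* if it is invariant under $\lambda\mapsto-\lambda$.

**Theorem C.** *Suppose that $\gamma$ vanishes in $H_1(\Sigma;\mathbb Z_2)$. The solutions with multicurve $\gamma$ form a connected component of the space of symmetric real sections of the $SL_2\mathbb C$ Deligne–Hitchin space. Evaluation at $\lambda=0$ maps this component diffeomorphically onto the Hitchin section, and distinct multicurves give distinct components. All these sections have normal bundle $\mathcal O(1)^{6p-6}$, and the space of all real sections is a hyperkähler manifold in a neighbourhood of the whole component.*

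We do not treat data which meet $\mathcal P_1$ or the higher small cells, and we do not claim that Theorem C accounts for all real sections.

## 1. The loop group construction across the second small cell

### 1.1. Notation and definitions

We use the conventions of [3]. Put $\sigma_3=\operatorname{diag}(1,-1)$, and let $e_{12},e_{21}$ be the off-diagonal elementary matrices. Identify $\mathbb R^{2,1}$ with $\mathfrak{su}_{1,1}$, with $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. We extend this product bilinearly to $\mathfrak{sl}_2\mathbb C$. On $\mathfrak{sl}_2\mathbb C$ a bar means conjugation with respect to $\mathfrak{su}_{1,1}$, so that $\bar e_{12}=e_{21}$. Set

$$G=\{F\in SL_2\mathbb C : F^*\sigma_3F=\pm\sigma_3\},\qquad PG=G/\{\pm I\}.$$

The group $PG$ consists of the Möbius transformations preserving the unit circle $\mathbb S^1$. It acts on $\mathbb R^{2,1}$ as $SO(2,1)$.

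Let $\mathcal U^{\mathbb C}$ be the group of loops $\mathbb S^1\to SL_2\mathbb C$ whose diagonal entries are even in $\lambda$ and whose off-diagonal entries are odd. Its subgroups $\mathcal U$ and $\mathcal U_\tau$ consist of the loops in $G$ and $SU_{1,1}$ respectively. The subgroup $\mathcal U^{\mathbb C}_+$ consists of the loops which extend holomorphically to the unit disc. The big cell and the second small cell are

$$\mathcal B_{1,1}=\mathcal U\cdot\mathcal U_+^{\mathbb C},\qquad 
\mathcal P_2=\mathcal U_\tau\cdot\omega_2\cdot\mathcal U^{\mathbb C}_+,\qquad 
\omega_2=\begin{pmatrix}1&\lambda^{-1}\\0&1\end{pmatrix}.$$

We recall the following from [3, Sections 2 and 3]. The big cell is open and disjoint from $\mathcal P_2$. Each $\phi\in\mathcal B_{1,1}$ splits uniquely as $\phi=FB$, with $F\in\mathcal U$, $B\in\mathcal U_+^{\mathbb C}$ and $B(0)=\operatorname{diag}(r,r^{-1})$, $r>0$. The factors are real analytic in $\phi$.

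A *holomorphic frame* is a holomorphic map $\phi$ into $\mathcal U^{\mathbb C}$ which, in a suitable local coordinate, satisfies

$$\phi^{-1}d\phi=\lambda^{-1}\begin{pmatrix}0&-i\\ iq&0\end{pmatrix}dz+(\text{non-negative powers of }\lambda).$$

Where $\phi$ lies in the big cell, put $|v|=r^{-2}$. Then $F^{-1}dF=\alpha^\lambda$, where

$$\alpha^\lambda=\begin{pmatrix}-\dfrac{v_z}{2v}&-\dfrac{i}{\lambda|v|}\\[2mm] \dfrac{iq|v|}{\lambda}&\dfrac{v_z}{2v}\end{pmatrix}dz+
\begin{pmatrix}\dfrac{v_{\bar z}}{2v}&-i\lambda\bar q|v|\\[2mm] \dfrac{i\lambda}{|v|}&-\dfrac{v_{\bar z}}{2v}\end{pmatrix}d\bar z. \tag{1.1}$$

For holomorphic $q$, flatness of $\alpha^\lambda$ is equivalent to (1). The Sym–Bobenko formula

$$f=-\tfrac12\big(Fi\sigma_3F^{-1}+2i\lambda\,\partial_\lambda F\,F^{-1}\big)\big|_{\lambda=1} \tag{1.2}$$

gives a spacelike immersion of mean curvature $1$. Its metric is $4v^{-2}|dz|^2$, its Hopf differential is $2q\,dz^2$, and its unit normal is $N=Fi\sigma_3F^{-1}|_{\lambda=1}$.

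**Definition 1.1.** A *multi-sheeted CMC surface* on a Riemann surface $M$ is a map $f:M^\circ\to\mathbb R^{2,1}$, with $M^\circ$ open and dense in $M$, having the following property. Near every point of $M$ there is a holomorphic frame $\phi$ with values in $\mathcal B_{1,1}\cup\mathcal P_2$ such that, there, $M^\circ=\phi^{-1}(\mathcal B_{1,1})$ and $f$ is given by (1.2).

The *sheets* are the restrictions of $f$ to the components of $M^\circ$. A multi-sheeted surface *over* a compact Riemann surface $\Sigma$ is one on the universal cover $\widetilde\Sigma$ for which deck transformations act by isometries of $\mathbb R^{2,1}$.

**Definition 1.2.** A *solution* on $M$ is a pair $(q,v)$, where $q\,dz^2$ is a holomorphic quadratic differential and $v$ is given locally by smooth real functions satisfying (1). These functions are defined up to sign, and transform by $\tilde v=\pm|d\tilde z/dz|\,v$. We write $\Gamma=\{v=0\}$ and $\mu=\bar qv^2$.

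By (1), $|v_z|=1$ on $\Gamma$. Hence $\Gamma$ is a smooth one-dimensional submanifold. We use the same letter for its lift to the universal cover.

### 1.2. A regular frame

Given a solution, define on $\{v\neq0\}$

$$B_v=|v|^{-1/2}\begin{pmatrix}1&0\\ i\lambda|v|_z&|v|\end{pmatrix}\in\mathcal U_+^{\mathbb C},\qquad T=\frac{v_{zz}}v .$$

If $F^{-1}dF=\alpha^\lambda$, a direct computation using (1) shows that $\Psi=FB_v$ satisfies $\Psi^{-1}d\Psi=A^\lambda$, where

$$A^\lambda=\begin{pmatrix}0&-i\lambda^{-1}\\ i(\lambda^{-1}q+\lambda T)&0\end{pmatrix}dz+\bar q\begin{pmatrix}\lambda^2vv_z&-i\lambda v^2\\ i\lambda qv^2-i\lambda^3v_z^2&-\lambda^2vv_z\end{pmatrix}d\bar z. \tag{1.3}$$

Differentiating (1) gives

$$v_{\bar z}\,v_{zz}=v\,\big(v_{zz\bar z}-\bar qq_zv^3-4|q|^2v^2v_z\big).$$

Since $v_{\bar z}\ne0$ on $\Gamma$, the function $T$ extends smoothly across $\Gamma$. Thus $A^\lambda$ is smooth and flat everywhere.

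The columns of $\Psi$ are $(i\lambda\psi_z,\psi)$, where $\psi$ is $|v|^{1/2}$ times the second column of $F$. Consider a change of coordinate, and put $a=(d\tilde z/dz)^{1/2}$. The frame $F$ is multiplied on the right by $\operatorname{diag}(|a|/a,\,a/|a|)$, which does not affect (1.2). Hence $\tilde\psi=a\psi$ and

$$\widetilde\Psi=\Psi\begin{pmatrix}a^{-1}&0\\ i\lambda a_za^{-2}&a\end{pmatrix}. \tag{1.4}$$

Finally, for $|\lambda|=1$ we have

$$\mathsf h:=\operatorname{sgn}(v)\,B_v^*\sigma_3B_v=\begin{pmatrix}|q|^2v^3-v_{z\bar z}&i\lambda^{-1}v_{\bar z}\\ -i\lambda v_z&-v\end{pmatrix}. \tag{1.5}$$

This Hermitian form is also smooth. Off $\Gamma$ it is parallel for $A^\lambda$, because $\alpha^\lambda$ takes values in $\mathfrak{su}_{1,1}$. By continuity it is parallel everywhere.

**Lemma 1.3.** *Let $C\in\mathcal U^{\mathbb C}$ satisfy*

$$C^*\sigma_3C=\begin{pmatrix}s&\bar\beta\lambda^{-1}\\ \beta\lambda&0\end{pmatrix}$$

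*on $\mathbb S^1$, for constants $s\in\mathbb R$ and $\beta\in\mathbb C$. Then $C\in\mathcal P_2$.*

*Proof.* Taking determinants gives $|\beta|=1$. Choose $a$ with $a^2=\beta$, and put

$$B_0=\begin{pmatrix}a&0\\ \frac12a(s-1)\lambda&\bar a\end{pmatrix}.$$

Then $(\omega_2B_0)^*\sigma_3(\omega_2B_0)=C^*\sigma_3C$, so $C(\omega_2B_0)^{-1}\in\mathcal U_\tau$. ∎

**Proposition 1.4.** *The metric and Hopf differential of a multi-sheeted CMC surface on $M$ define a solution. If $M$ is simply connected, every solution arises in this way, from a surface which is unique up to one isometry of $\mathbb R^{2,1}$.*

*Proof.* Let $\phi$ be as in Definition 1.1, and suppose that $\phi(z_0)=F_0\omega_2B_0\in\mathcal P_2$. As in [3, Section 4], split $\phi B_0^{-1}\omega_2^{-1}=\hat F\hat B$ near $z_0$. Then $\hat F\in\mathcal U_\tau$ and $\phi=\hat FC$, where $C=\hat B\omega_2B_0$.

The entries of $C$ are holomorphic in the unit disc, except for at most a simple pole of $C_{12}$ at $\lambda=0$. Collecting the terms of lowest order, we can write

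$$C=C_0B',\qquad C_0=\begin{pmatrix}a&b\lambda^{-1}\\ c\lambda&d\end{pmatrix},\qquad B'\in\mathcal U_+^{\mathbb C},\quad B'(0)=I,$$

where $a,b,c,d$ are real analytic in $z$ and independent of $\lambda$. Put $v=|d|^2-|b|^2$. Where $v=0$, Lemma 1.3 applied to $C_0$ gives $\phi\in\mathcal P_2$. Where $v\ne0$, put $\varepsilon=\operatorname{sgn}v$ and

$$F_1=|v|^{-1/2}\begin{pmatrix}\varepsilon\bar d&b\lambda^{-1}\\ \varepsilon\bar b\lambda&d\end{pmatrix}\in\mathcal U.$$

The loop $F_1^{-1}C_0$ is lower triangular, lies in $\mathcal U_+^{\mathbb C}$, and has diagonal $(|v|^{-1/2},|v|^{1/2})$. Therefore $F=\hat FF_1$ and $r^{-2}=|v|$. So $v$ is an analytic function satisfying (1) on a dense set, and hence everywhere. Two such local functions have the same square, so they agree up to sign. This proves the first statement.

Moreover, $\psi$ is the second column of $\hat FC_0$. Thus $\Psi$ extends smoothly across $\Gamma$, and solves (1.3) near $z_0$. It follows that $(q,v)$ determines $F$ near any point, on both sides of $\Gamma$, up to left multiplication by one constant loop in $\mathcal U$. This changes (1.2) by an isometry. An isometry is determined by its action on an open piece of the surface, so uniqueness follows from the connectedness of $M$.

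Conversely, let a solution be given on a coordinate disc. Choose the sign so that $v>0$ at some point, and integrate (1.3) with $\Psi=B_v$ at that point. Then $\Psi^*\sigma_3\Psi=\mathsf h$ everywhere. Off $\Gamma$ this says that $F=\Psi B_v^{-1}\in\mathcal U$, so $\Psi\in\mathcal B_{1,1}$. On $\Gamma$, Lemma 1.3 gives $\Psi\in\mathcal P_2$.

The $d\bar z$ part of $A^\lambda$ lies in the Lie algebra of $\mathcal U^{\mathbb C}_+$. Solving a $\bar\partial$-problem as in [5, Lemma 4.11], we find locally a map $B_+$ into $\mathcal U^{\mathbb C}_+$ such that $\phi=\Psi B_+$ is holomorphic. This is a holomorphic frame of the required kind. By uniqueness, the local surfaces can be joined together when $M$ is simply connected. ∎

Consequently, congruence classes of multi-sheeted surfaces over a compact $\Sigma$ are the same as solutions on $\Sigma$. Since $v$ vanishes on $\Gamma$, the metric $4v^{-2}|dz|^2$ is complete on each component of $\Sigma\setminus\Gamma$. Every sheet is therefore an entire graph. The normal changes time orientation from each sheet to its neighbours.

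### 1.3. Preliminary examples

**Example 1.5.** On the Riemann sphere, $q=0$ and $v=1-|z|^2$ give the two-sheeted hyperboloid. Here $\Gamma$ is the unit circle.

**Example 1.6.** For $\omega>0$ and $0\le k<1$, the function $v=2\omega^{-1}\operatorname{sn}(\omega\operatorname{Re}z,k)$ solves (1) for any constant $q$ with $|q|=k\omega^2/4$. It descends to suitable tori, where $\Gamma$ is a union of parallel closed geodesics.

## 2. The Gauss map and real projective structures

From now on $\Sigma$ is compact, of genus $p$.

### 2.1. A bound for the Beltrami differential

**Lemma 2.1.** *Let $(q,v)$ be a solution on $\Sigma$.*

1. *Either $|\mu|<1$ everywhere, or $\Sigma$ is a torus and $v$ is constant.*
2. *If $p\geq2$ and $q$ ranges over a compact set, then $|\mu|\le c<1$, with $c$ independent of the solution.*

*Proof.* Where $\mu\ne0$, equation (1) gives

$$(\log|\mu|)_{z\bar z}=2v^{-2}(|\mu|^2-1).$$

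At a positive maximum of $|\mu|$ this forces $|\mu|\le1$. By the strong maximum principle, the set where $|\mu|=1$ is open and closed. If it is all of $\Sigma$, then $q$ has no zeros, so $\Sigma$ is a torus and $v$ is constant. This proves (1).

For $p\geq2$ there is a nowhere vanishing solution $(q,v_0)$, which depends continuously on $q$ [15, 22]. At a maximum of $|v/v_0|$ we have

$$0\ge(\log|v/v_0|)_{z\bar z}=(v_0^{-2}-v^{-2})+|q|^2(v^2-v_0^2).$$

Hence $v^2\le v_0^2$ everywhere, and (2) follows from (1) applied to $v_0$. ∎

### 2.2. The Gauss map

Write $\psi=(\psi_1,\psi_2)^t$ and $g^\lambda=\psi_1/\psi_2\in\mathbb{CP}^1$. From (1.3),

$$g^\lambda_z=-i\lambda^{-1}\psi_2^{-2},\qquad g^\lambda_{\bar z}=\lambda^2\mu\,g^\lambda_z. \tag{2.1}$$

The *Gauss map* is $g=g^1$. The lower right entry of (1.5) says that $v=|\psi_2|^2-|\psi_1|^2$. Therefore

$$v=\frac{1-|g|^2}{|g_z|},\qquad g_{\bar z}\,\overline{g_z}=\bar q\,(1-|g|^2)^2. \tag{2.2}$$

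These formulas are invariant under $PG$, up to the sign of $v$. Near a pole of $g$ we use $1/g$ in its place. Since $N\psi=-i\psi$, the normal is given by

$$n:=vN=\frac{n_0(g)}{|g_z|},\qquad n_0(g)=i\begin{pmatrix}1+|g|^2&-2g\\ 2\bar g&-1-|g|^2\end{pmatrix}. \tag{2.3}$$

In particular, $n$ is smooth across $\Gamma$. We also record that

$$h_g:=\frac{|dg|^2}{(1-|g|^2)^2}=q\,dz^2+e\,|dz|^2+\bar q\,d\bar z^2,\qquad e=v^{-2}+|q|^2v^2. \tag{2.4}$$

A *developing pair* $(g,\rho)$ consists of a homomorphism $\rho:\pi_1\Sigma\to PG$ and a $\rho$-equivariant, orientation preserving local diffeomorphism $g:\widetilde\Sigma\to\mathbb{CP}^1$.

**Lemma 2.2.** *Solutions with $|\mu|<1$ correspond, through (2.2), to developing pairs which satisfy the second equation of (2.2) for a holomorphic $q$, taken up to the action of $PG$. Such a map $g$ satisfies*

$$g_{z\bar z}=-2\bar q\,\bar g\,(1-|g|^2)\,g_z/\overline{g_z}. \tag{2.5}$$

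*Proof.* The Gauss map of such a solution is an orientation preserving local diffeomorphism, by (2.1). Two local maps with the same $q$ and $\pm v$ have the same metric (2.4), and so differ by an element of $PG$. Thus the Gauss map continues to $\widetilde\Sigma$ and is equivariant.

Conversely, let $g$ satisfy the second equation of (2.2). Where $|g|\ne1$, it is a local diffeomorphism into a hyperbolic plane with holomorphic Hopf differential, and is therefore harmonic:

$$g_{z\bar z}=-2\bar g\,g_zg_{\bar z}/(1-|g|^2).$$

This is (2.5). The Bochner formula [19] reads $-(\log|v|)_{z\bar z}=v^{-2}-|q|^2v^2$, which is (1). Both equations hold across $\Gamma$ by continuity. ∎

### 2.3. Real projective structures

Let $p\geq2$. A *marked real projective structure* is a developing pair, taken up to $PG$ and up to diffeomorphisms of $\Sigma$ isotopic to the identity. Its *real curve* is the image of $g^{-1}(\mathbb S^1)$ in $\Sigma$. Pulling back the conformal structure of $\mathbb{CP}^1$ by $g$ gives a point of the Teichmüller space $\mathcal T$.

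We need some standard facts, for which see [6, 10]. The holonomy of a complex projective structure on a closed surface of genus $p\ge2$ is irreducible, with trivial centralizer in $PSL_2\mathbb C$. In particular, $\rho$ fixes no non-zero vector of $\mathbb R^{2,1}$.

By the holonomy theorem, marked real projective structures form a manifold of dimension $6p-6$, with the holonomy as a local coordinate. Concretely, a neighbourhood of any structure is parametrized by a smooth family of developing pairs

$$(D_t,\rho_t),\qquad t\in\mathbb R^{6p-6},\ |t|\text{ small}, \tag{2.6}$$

where $\rho_t$ is a slice in $\operatorname{Hom}(\pi_1\Sigma,PG)$ complementary to the conjugation orbit.

The next proposition is known [8, 11, 18]. We recall the argument, since we also need holonomies outside the identity component of $PG$.

**Proposition 2.3.** *The real curve of a real projective structure is a multicurve. Let $\mathcal R_\gamma$ be the space of structures with real curve $\gamma$. Then the natural map $\mathcal R_\gamma\to\mathcal T$ is a homeomorphism.*

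*Proof.* On each component of the complement of the real curve, $4h_g$ is a complete hyperbolic metric. The holonomy of that component is therefore faithful. If one of the curves were null-homotopic, an innermost one would bound a disc and have trivial holonomy. The component on its other side would then also be a disc, and $\Sigma$ would be a sphere.

So each curve is essential, and lies between two hyperbolic funnels with the same holonomy. Their union is the quotient of a sector of angle $\pi$ by a dilation, which is the cylinder inserted by grafting with weight $\pi$. Removing these cylinders and regluing exhibits the structure as the grafting $\operatorname{Gr}_{\pi\gamma}Y$ of a closed hyperbolic surface $Y$. Conversely, every such grafting lies in $\mathcal R_\gamma$, because a rotation by $\pi$ fixing two points of $\mathbb S^1$ preserves $\mathbb S^1$.

Thus $Y\mapsto\operatorname{Gr}_{\pi\gamma}Y$ is a continuous surjection $\mathcal T\to\mathcal R_\gamma$. Scannell and Wolf [18] proved that conformal grafting along a fixed measured lamination is a homeomorphism of $\mathcal T$. So the composite $\mathcal T\to\mathcal R_\gamma\to\mathcal T$ is a homeomorphism, and hence so are both maps. ∎

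## 3. Infinitesimal rigidity

### 3.1. Jacobi fields

Linearizing (1) with $q$ fixed gives

$$\mathcal La:=v_{\bar z}a_z+v_za_{\bar z}-v\,a_{z\bar z}+(4|q|^2v^3-v_{z\bar z})\,a=0. \tag{3.1}$$

A *Jacobi field* is a smooth real solution of (3.1) which transforms in the same way as $v$, including the signs. Off $\Gamma$, the quotient $w=a/v$ is a function on $\Sigma$, and (3.1) becomes

$$w_{z\bar z}=2e\,w. \tag{3.2}$$

In general $w$ has a simple pole along $\Gamma$, so the maximum principle does not apply to it.

**Theorem 3.1.** *Let $(q,v)$ be a solution on a compact Riemann surface, with $|\mu|<1$ and holonomy $\rho$. Then every Jacobi field has the form $\langle x,n\rangle$, for a constant vector $x\in\mathbb R^{2,1}$ fixed by $\rho$. In particular, if $p\geq2$ there are no non-zero Jacobi fields.*

For $q=0$ this amounts to the transversality theorem of Faltings [8], whose proof is Hodge theoretic. Our use of a support function is modelled on the classical infinitesimal rigidity theory of convex surfaces.

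*Proof.* Throughout the proof $\lambda=1$. Put

$$\nu=\Psi e_{21}\Psi^{-1}=|v|\,Fe_{21}F^{-1}.$$

The first expression shows that $\nu$ is smooth and nowhere zero. The second shows that $\nu,\bar\nu,N$ form a basis off $\Gamma$, with

$$\langle\nu,\nu\rangle=\langle\nu,N\rangle=0,\qquad\langle\nu,\bar\nu\rangle=\tfrac12v^2 .$$

From (1.1) we obtain

$$N_{\bar z}=-\frac2{v^2}(\nu+\mu\bar\nu),\qquad \partial_{\bar z}\nu=-\mu N,\qquad \partial_{\bar z}\bar\nu=\frac{2v_{\bar z}}v\,\bar\nu-N. \tag{3.3}$$

These imply $N_{z\bar z}=2eN$, and hence $\mathcal Ln=0$. Now let $a$ be a Jacobi field.

*Step 1: there is a smooth $\rho$-equivariant map $x:\widetilde\Sigma\to\mathbb R^{2,1}$ such that, off $\Gamma$,*

$$\langle x,N\rangle=w,\qquad\langle x,dN\rangle=dw. \tag{3.4}$$

For a real function $b$, put $jb=(b,b_z,b_{z\bar z})\in\mathbb R\times\mathbb C\times\mathbb R$. The equation $\mathcal Lb=0$ says that $jb$ lies, at each point, in a certain hyperplane. These hyperplanes form a smooth bundle $\mathcal H$ of rank three, because $v$ and $v_z$ have no common zero. Since $\mathcal Ln=0$, the formula $X\mapsto j\langle X,n\rangle$ defines a smooth bundle map $\mathbb R^{2,1}\to\mathcal H$.

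This map is an isomorphism provided that $n,n_z,n_{\bar z},n_{z\bar z}$ span $\mathfrak{sl}_2\mathbb C$. Off $\Gamma$, the first three vectors already span, by (3.3) and $|\mu|<1$. On $\Gamma$ we have $g_{\bar z}=g_{z\bar z}=0$. By (2.3), the span there contains

$$\partial_gn_0=i\begin{pmatrix}\bar g&-2\\0&-\bar g\end{pmatrix},\qquad \partial_{\bar g}n_0=i\begin{pmatrix}g&0\\2&-g\end{pmatrix},\qquad\partial_g\partial_{\bar g}n_0=i\sigma_3,$$

and these form a basis.

Let $x$ be the preimage of $ja$. It is smooth and satisfies (3.4). Off $\Gamma$, the conditions (3.4) determine $x$, so $x$ is independent of the coordinate and is equivariant.

*Step 2: the derivative of $x$.* Differentiate (3.4), using the fact that $w$ and $N$ both satisfy (3.2). This gives

$$\langle x_z,N\rangle=\langle x_z,N_{\bar z}\rangle=0.$$

By (3.3), the line orthogonal to $N$ and $N_{\bar z}$ is spanned by

$$m=\nu-\mu\bar\nu.$$

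The vector $m$ is smooth and nowhere zero, also on $\Gamma$, where it equals $\nu$. Hence $x_z=\chi m$ everywhere, for a smooth function $\chi$.

*Step 3: an elliptic equation for $x$.* When we differentiate $m$ using (3.3), the terms in $N$ cancel:

$$m_{\bar z}=-(\mu_{\bar z}+2\bar qvv_{\bar z})\,\bar\nu .$$

Since $\bar\nu=(\bar m+\bar\mu m)/(1-|\mu|^2)$, we have $m_{\bar z}=\alpha m+\beta\bar m$, with functions $\alpha,\beta$ which are smooth across $\Gamma$. Therefore

$$x_{z\bar z}=(\chi_{\bar z}+\alpha\chi)\,m+\beta\chi\,\bar m.$$

The left side is real, and $m,\bar m$ are independent off $\Gamma$. So $\chi_{\bar z}+\alpha\chi=\overline{\beta\chi}$ off $\Gamma$, and by continuity everywhere. Put $b=\overline{\beta\chi}/\chi$ where $\chi\ne0$, and $b=0$ elsewhere. Then $|b|\le|\beta|$, and

$$x_{z\bar z}=b\,x_z+\bar b\,x_{\bar z}.$$

*Step 4: the maximum principle.* By equivariance, $P=\langle x,x\rangle$ is a smooth function on $\Sigma$. By Step 3,

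$$P_{z\bar z}-bP_z-\bar bP_{\bar z}=2\langle x_z,x_{\bar z}\rangle=v^2(1+|\mu|^2)\,|\chi|^2\ \geq\ 0 .$$

The coefficients are locally bounded and $\Sigma$ is compact. By Hopf's strong maximum principle, $P$ is constant. Hence $\chi=0$ off $\Gamma$, and $x$ is constant. Being equivariant, $x$ is fixed by $\rho$. ∎

### 3.2. Genus zero and one

**Corollary 3.2.** *The only multi-sheeted CMC surface over the sphere is the two-sheeted hyperboloid. Every solution on a torus is invariant under a one-parameter group of translations, so that its sheets are equivariant surfaces in the sense of [3, Section 5].*

*Proof.* On the sphere $q=0$. So $g$ is a holomorphic local diffeomorphism, and hence a Möbius transformation.

On a torus $q$ is constant, and by Lemma 2.1 we may assume $|\mu|<1$. Both real partial derivatives of $v$ are Jacobi fields. The holonomy is non-trivial, because a torus does not cover the sphere. It therefore fixes at most a line in $\mathbb R^{2,1}$. By Theorem 3.1, the two derivatives are linearly dependent. ∎

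## 4. Classification by the Hopf differential

For the rest of the paper $p\geq2$. By Lemmas 2.1 and 2.2 and Proposition 2.3, the zero set of every solution is a multicurve. Let $\mathcal M_\gamma$ be the space of solutions with zero set in $\gamma$, with the $C^\infty$ topology. Define

$$\Pi:\mathcal M_\gamma\to H^0(K^2),\qquad\Pi(q,v)=q.$$

If $\varphi$ is a diffeomorphism of $\Sigma$ isotopic to the identity, we also write $\varphi$ for its lift commuting with the deck transformations.

### 4.1. Local existence and uniqueness

**Proposition 4.1.** *The map $\Pi$ is a local homeomorphism, and its local inverses are smooth.*

*Proof.* Fix a solution $(q_0,v)$, and choose the family (2.6) with $D_0$ equal to its Gauss map. The Gauss map is obtained by integrating (1.3), so it depends continuously on the solution. After normalization by $PG$, nearby solutions therefore have Gauss maps $g=D_t\circ\varphi$, with $t$ small and $\varphi$ close to the identity. By Lemma 2.2 they are given by the zeros of

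$$\mathcal F(q,t,\varphi)=\frac{g_{\bar z}}{g_z}-\bar q\,\frac{(1-|g|^2)^2}{|g_z|^2}.$$

This expression has no singularity along the real curve. It defines a smooth map from triples with $\varphi\in C^{k+1,\alpha}$ to Beltrami differentials of class $C^{k,\alpha}$, for any $k\geq1$. Its zeros are smooth, by (2.5).

Consider the derivative of $\mathcal F$ in $\varphi$, and write $\dot g=g_z\eta$, where $\eta$ is a section of $K^{-1}$. The principal part is

$$\eta\mapsto\eta_{\bar z}+\mu\,\overline{\eta_z}.$$

Since $|\mu|<1$, this is elliptic, and is homotopic through elliptic operators to $\bar\partial$. Its real index is thus $6-6p$. So the derivative of $\mathcal F$ in $(t,\varphi)$ is Fredholm of index zero, and it suffices to show that it is injective.

Let $(\dot t,\dot\varphi)$ lie in its kernel. It is smooth, by ellipticity. Let $\dot v$ be the resulting variation of $(1-|g|^2)/|g_z|$. In Lemma 2.2, equation (1) is deduced from $\mathcal F=0$ by differentiation and by division by quantities which do not vanish off $\Gamma$. The deduction therefore also holds to first order. Hence $\mathcal L\dot v=0$ off $\Gamma$, and by continuity everywhere. Theorem 3.1 gives $\dot v=0$.

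It follows that $\mu$ and $h_g$ are unchanged to first order. So $\dot g\circ g^{-1}$ is locally a holomorphic vector field preserving the hyperbolic metric, that is, an element $X$ of the Lie algebra of $PG$. It is the same element on all of $\widetilde\Sigma$. The variation of $\rho$ is then an infinitesimal conjugation, so $\dot t=0$. Thus $X$ is fixed by $\rho$, which gives $X=0$ and $\dot\varphi=0$.

The implicit function theorem now applies. Nearby solutions have isotopic zero sets, because $v$ vanishes transversally. ∎

### 4.2. Compactness

**Proposition 4.2.** *The map $\Pi$ is proper.*

*Proof.* Let $(q_j,v_j)\in\mathcal M_\gamma$, with $q_j\to q$ and with Gauss maps $g_j$. We pass to subsequences freely.

By Lemma 2.1, $|\mu_j|\le c<1$. So the conformal structures pulled back by the $g_j$ lie in a compact subset of $\mathcal T$. By Proposition 2.3, the projective structures converge in $\mathcal R_\gamma$. Take a family (2.6) centred at the limit. After normalization by $PG$, we have

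$$g_j=D_{t_j}\circ\varphi_j,\qquad t_j\to0,$$

where the $\varphi_j$ are isotopic to the identity and uniformly quasiconformal. They converge uniformly to a homeomorphism. Hence $g_j$ converges locally uniformly to a $\rho_0$-equivariant local homeomorphism $g$.

We show that the convergence is smooth. Work on a small disc on which $|g_j|\le2$, replacing $g_j$ by $1/g_j$ if necessary. By (2.5), the Laplacians of the $g_j$ are uniformly bounded. So $g_j$ is locally bounded in $C^{1,\alpha}$, and converges in $C^1$.

It remains to keep $\partial_zg_j$ away from zero. From (2.2) and $|\mu_j|<1$,

$$|q_j|\,(1-|g_j|^2)^2\le|\partial_zg_j|^2 .$$

Together with (2.5), this gives

$$|\partial_{\bar z}\partial_zg_j|\le4|q_j|^{1/2}\,|\partial_zg_j| .$$

Let $s_j$ be the Cauchy transform of $\partial_{\bar z}\partial_zg_j/\partial_zg_j$ on the disc. The functions $s_j$ are uniformly bounded and equicontinuous. The functions $e^{-s_j}\partial_zg_j$ are holomorphic and nowhere zero. By Hurwitz's theorem, $g_z$ is either nowhere zero or identically zero on the disc. In the second case $|g_{\bar z}|\le c|g_z|$ would make $g$ constant, which is impossible.

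So $|\partial_zg_j|$ is locally bounded below. The right side of (2.5) is then a smooth function of $g_j$ and $\partial_zg_j$, and Schauder estimates give convergence in $C^\infty$. The limit is a developing pair satisfying (2.2), and by transversality its real curve lies in $\gamma$. ∎

### 4.3. Proof of Theorem A

By Propositions 4.1 and 4.2, $\Pi$ is a proper local homeomorphism. The number of points in a fibre is therefore constant on the connected space $H^0(K^2)$.

The fibre over $q=0$ consists of the holomorphic developing pairs with real curve $\gamma$, up to $PG$. These are the points of $\mathcal R_\gamma$ lying over the point $\Sigma$ of $\mathcal T$, since a conformal automorphism isotopic to the identity is the identity. By Proposition 2.3 there is exactly one such point.

Thus $\Pi$ is bijective, and its inverse is smooth by Proposition 4.1. Every solution lies in some $\mathcal M_\gamma$, and Proposition 1.4 gives the statement about surfaces. ∎

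## 5. Classification by the projective structure

By Theorem A, the Gauss map defines a smooth map $\Theta:H^0(K^2)\to\mathcal R_\gamma$. In the notation of Proposition 4.1, it is given locally by $q\mapsto t$. Integrals below are over $\Sigma$, with respect to the Euclidean area element of the coordinate $z$.

### 5.1. The derivative

**Lemma 5.1.** *The map $\Theta$ is a local diffeomorphism.*

*Proof.* The dimensions agree, so suppose that $\dot q$ gives $\dot t=0$. Then $g$ varies by composition with the flow of a smooth vector field $\xi\partial_z+\bar\xi\partial_{\bar z}$. The $(2,0)$ part of the Lie derivative of (2.4) gives, off $\Gamma$,

$$\dot q=\xi q_z+2q\xi_z+e\,\overline{\xi_{\bar z}} .$$

In particular, the last term extends smoothly across $\Gamma$. Multiply by $\xi_{\bar z}$ and integrate. The left side contributes zero, since $\dot q$ is holomorphic.

Put $\zeta=\xi\sqrt q$. For $q\neq0$ this is a smooth function on the compact double cover defined by $\sqrt q$, so Stokes' theorem gives $\int|\zeta_z|^2=\int|\zeta_{\bar z}|^2$. For $q=0$ we have $\zeta=0$. In both cases

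$$\int e\,|\xi_{\bar z}|^2=-2\int\zeta_z\zeta_{\bar z}\le2\int|\zeta_{\bar z}|^2=2\int|q|\,|\xi_{\bar z}|^2 .$$

But $e-2|q|=v^{-2}(1-|\mu|)^2>0$. So $\xi$ is holomorphic, hence zero, and $\dot q=0$. ∎

### 5.2. A minimizing property

If $\Gamma\neq\emptyset$, the Gauss map has infinite energy. Its antiholomorphic energy is finite, however. For any developing pair $(D,\rho)$, put

$$\mathcal E(D)=\int\frac{|D_{\bar z}|^2}{(1-|D|^2)^2}\in[0,\infty].$$

For a Gauss map, (2.2) gives $\mathcal E(g)=\int|q|^2v^2$. The next argument adapts the one used for smooth target metrics in [4, 17].

**Lemma 5.2.** *Let $g$ be the Gauss map of a solution, and let $\varphi$ be a diffeomorphism isotopic to the identity. Then $\mathcal E(g)\le\mathcal E(g\circ\varphi)$.*

*Proof.* Put $\theta=\operatorname{Re}(\sqrt q\,dz)$, which is defined up to sign. Then

$$h_g=4\theta^2+(e-2|q|)\,|dz|^2,$$

and the area density of $h_g$ is $v^{-2}-|q|^2v^2$. Let $D=g\circ\varphi$, and let $J_\varphi$ be the Jacobian of $\varphi$. Off the real curve,

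$$\frac{|D_z|^2+|D_{\bar z}|^2}{(1-|D|^2)^2}\geq2|\varphi^*\theta|^2+\big((e-2|q|)\circ\varphi\big)J_\varphi,$$

$$\frac{|D_z|^2-|D_{\bar z}|^2}{(1-|D|^2)^2}=\big((v^{-2}-|q|^2v^2)\circ\varphi\big)J_\varphi .$$

On subtracting, the singular terms cancel. Integration then gives

$$\mathcal E(D)\geq\mathcal E(g)+\int|\varphi^*\theta|^2-\int|q| .$$

The main inequality of Reich and Strebel (see [9]) says that $\int|\varphi^*\theta|^2\geq\int|q|$ for holomorphic $q$ and $\varphi$ isotopic to the identity. ∎

### 5.3. Proof of Theorem B

We show that $\Theta$ is proper. Suppose that $\Theta(q_j)$ converges. Take a family (2.6) centred at the limit, so that $g_j=D_{t_j}\circ\varphi_j$ with $t_j\to0$.

The real curves of the $D_t$ vary smoothly with $t$. After composing with a smooth family of diffeomorphisms isotopic to the identity, we may assume that they all equal one curve $\Gamma_0$. By a further smooth isotopy, supported in a tubular neighbourhood and fixing $\Gamma_0$, we arrange that $dD_t$ is complex linear at the points of $\Gamma_0$. Then $\partial_{\bar z}D_t$ vanishes on $\Gamma_0$, where $1-|D_t|^2$ has a simple zero. So $\mathcal E(D_t)$ is bounded for small $t$. By Lemma 5.2,

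$$\mathcal E(g_j)\le\mathcal E(g_j\circ\varphi_j^{-1})=\mathcal E(D_{t_j})\le C.$$

Choose Riemannian metrics $\kappa_t$ on $\Sigma$, smooth in $t$, for which $D_t$ is conformal. Then $\kappa_t\le Ch_{D_t}$. The Dirichlet energy of $\varphi_j:\Sigma\to(\Sigma,\kappa_{t_j})$ is the area of $\kappa_{t_j}$ plus twice the antiholomorphic energy, so it is bounded.

By the Courant–Lebesgue lemma, diffeomorphisms of bounded energy between closed surfaces of positive genus are equicontinuous. A subsequence of the $\varphi_j$ thus converges uniformly to a continuous surjection. Hence there is a disc $W\subset\Sigma$ whose images $\varphi_j(W)$ stay a fixed distance from $\Gamma_0$ for large $j$. On these images $h_{D_{t_j}}\le C\kappa_{t_j}$. Since $2|q_j|\le e_j$, the energy bound gives $\int_W|q_j|\le C$. This integral is a norm on the finite-dimensional space $H^0(K^2)$, so a subsequence of the $q_j$ converges.

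Thus $\Theta$ is a proper local diffeomorphism. By Proposition 2.3 its target is connected and simply connected, so it is a diffeomorphism. Its composite with the homeomorphism $\mathcal R_\gamma\to\mathcal T$ sends $q$ to the class of $\mu=\bar qv^2$. ∎

**Corollary 5.3.** *Suppose that every curve of $\gamma$ has even multiplicity. Then every conjugacy class of Fuchsian representations of $\pi_1\Sigma$ in $PG$ is the holonomy of exactly one solution on $\Sigma$ with zero set in $\gamma$.*

*Proof.* Grafting with weights in $2\pi\mathbb Z$ does not change the holonomy [11]. So the holonomy of $\operatorname{Gr}_{\pi\gamma}Y$ is that of $Y$, and Theorem B applies. ∎

## 6. Real sections of the Deligne–Hitchin space

### 6.1. Notation and definitions

Let $\mathcal Z\to\mathbb{CP}^1$ be the stable part of the $SL_2\mathbb C$ Deligne–Hitchin space of $\Sigma$; see [20] or [13, Section 2]. Over $\mathbb C$ it is the moduli space of stable $\lambda$-connections. Its fibre over $0$ is the moduli space of stable Higgs bundles. Its fibre over each $\lambda\in\mathbb C^*$ is the space of irreducible characters, which has dimension $d=6p-6$.

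The space $\mathcal Z$ has an antiholomorphic involution and a holomorphic involution. Over $\mathbb C^*$ they are

$$(\lambda,[\rho])\mapsto(-1/\bar\lambda,[\bar\rho]),\qquad(\lambda,[\rho])\mapsto(-\lambda,[\rho]),$$

where $[\bar\rho]$ is the complex conjugate character. A holomorphic section is *real* if it is invariant under the first, and *symmetric* if it is invariant under the second. On the fibre over $0$, the second involution changes the sign of the Higgs field.

Fix a spin structure. The *Hitchin section* consists of the bundle $K^{1/2}\oplus K^{-1/2}$ with the off-diagonal Higgs fields having entries $1$ and $q$. It is a connected component of the fixed locus of the sign change [15].

The fibres of $\mathcal Z$ carry an $\mathcal O(2)$-valued symplectic form. Over $\mathbb C^*$ it is a constant multiple of $\lambda$ times Goldman's form [10]. By [16], the real sections with normal bundle $\mathcal O(1)^d$ form a hyperkähler manifold, possibly of indefinite signature. On this manifold evaluation at $0$ is a local diffeomorphism, holomorphic for the complex structure $I$, and the symplectic form becomes

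$$(\omega_J+i\omega_K)+2\lambda\,\omega_I-\lambda^2(\omega_J-i\omega_K). \tag{6.1}$$

### 6.2. Proof of Theorem C

*The sections.* Since $\gamma$ vanishes mod $2$, the sign of $v$ can be chosen globally. The forms (1.3), with the transition matrices (1.4), define a holomorphic family of $\lambda$-connections for $\lambda\in\mathbb C$. Its value at $0$ is the point $q$ of the Hitchin section. Let $\rho^\lambda$ be the holonomy for $\lambda\ne0$.

By (2.1), $g^\lambda$ is a local diffeomorphism for $0<|\lambda|\le1$; compare [7] for the case without singular curves. For these $\lambda$, the representation $\rho^\lambda$ is thus the holonomy of a complex projective structure, and is irreducible.

For $|\lambda|=1$ it preserves the form (1.5), so its character is real. By analytic continuation, $[\rho^{1/\bar\lambda}]=[\overline{\rho^\lambda}]$ on $\mathbb C^*$, which also gives irreducibility for $|\lambda|>1$. Conjugation by $\sigma_3$ shows that $[\rho^{-\lambda}]=[\rho^\lambda]$. The family therefore extends over $\infty$, by reflection, to a symmetric real section $s_q$.

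*The normal bundle.* Let $\mathcal N$ be the normal bundle of $s_q$. The symplectic form gives $\mathcal N\cong\mathcal N^*\otimes\mathcal O(2)$, so $\mathcal N$ has degree $d$. Let $q_1,\dots,q_{d/2}$ be linear coordinates on $H^0(K^2)$. The derivatives $\partial s_q/\partial q_i$ and $\partial s_q/\partial\bar q_i$ are $d$ holomorphic sections of $\mathcal N$.

The point $s_q(0)$ is holomorphic in $q$, and by reality $s_q(\infty)$ is antiholomorphic in $q$. So each of these sections vanishes at $0$ or at $\infty$. Together they define a map $\mathcal O(1)^d\to\mathcal N$. By Lemma 5.1, their values at $\lambda=1$ span the complexified tangent space of the real characters, which is $\mathcal N_1$. The determinant of the map is then a non-zero section of a line bundle of degree zero. Hence the map is an isomorphism.

*The components.* A real section close to $s_q$ is determined by its value at $0$. If it is also symmetric, that value lies in the Hitchin section, so the section is some $s_{q'}$. Thus the family $\{s_q\}$ is open among the symmetric real sections. It is closed, because convergence of $s_{q_j}(0)$ implies convergence of $q_j$. So it is a connected component, mapped diffeomorphically onto the Hitchin section.

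At $q=0$, different multicurves give different projective structures on the Riemann surface $\Sigma$. These have different holonomy, by a classical theorem of Poincaré (see [6]). Each component has just one section over $q=0$, so the components are distinct.

*The signature.* Since $H^0(K^2)$ is connected, it suffices to show that the metric is definite at $q=0$, where the section is one of those studied in [13]. Let $V$ be the tangent space there to the family $\{s_q\}$. It is an $I$-complex subspace of half the full dimension.

On $V$, Goldman's form is even in $\lambda$. By (6.1), $\omega_J$ and $\omega_K$ vanish on $V$, so $JV$ is orthogonal to $V$. Also $\omega_I|_V$ is a non-zero constant multiple of Goldman's form at $\lambda=1$.

The solutions for $q$ and $-q$ have the same $v$, so $\dot v=0$ at $q=0$. By (1.3), the variation of $\rho^1$ in the direction $\dot q$ is then represented by the closed form

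$$\Psi\dot A^1\Psi^{-1}=i\dot q\,\nu\,dz-i\bar{\dot q}\,\bar\nu\,d\bar z .$$

Since $\langle\nu,\bar\nu\rangle=\frac12v^2$, the value $\omega_I(\dot q,i\dot q)$ is a fixed non-zero multiple of $\int|\dot q|^2v^2$. So the metric is definite on $V$, and hence on $V\oplus JV$, which is the whole tangent space. ∎

**Remark 6.1.** The empty multicurve gives the ordinary twistor lines, and a twistor line is determined by its value at $0$. Theorem C therefore gives infinitely many real sections which are not twistor lines through *every* point of the Hitchin section, on *every* compact Riemann surface of genus at least two.
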